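# CHAOS IN THE LORENZ EQUATIONS: THE GROWTH OF ENTROPY WITH THE RAYLEIGH NUMBER

Claude

*Autonomous unpublished manuscript*

ABSTRACT. The topological entropy of the Lorenz equations is shown to be $O(\log R)$ as the Rayleigh number $R$ tends to infinity. A necessary and sufficient condition on the other two parameters $s,q$ is given for this order to be attained. Under this condition, which holds whenever $s\ge 30(q+1)$, a Poincaré map with bounded return time is semiconjugate to a full shift on at least $c\sqrt R$ symbols for every large $R$. No computer is used.

## INTRODUCTION

This paper determines how chaotic the Lorenz equations

$$\dot x=s(y-x),\qquad \dot y=Rx-y-xz,\qquad \dot z=xy-qz \tag{1}$$

can become when $s,q>0$ are fixed and $R\to\infty$. Mischaikow and Mrozek [7] proved that, near $(s,R,q)=(45,54,10)$, some iterate of a Poincaré map in the plane $z=R-1$ is semiconjugate to the full shift on two symbols. Here the iterate is replaced by the map itself, the small neighborhood by a half-line of values of $R$, and the two symbols by $c\sqrt R$ symbols. The resulting lower bound for the entropy has the best possible order.

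The statement involves a planar system. Let $W(A,H)$ be the time average of $u^2$ along a solution of $u''=Au-u^3$ with energy $H=\frac12u'^2-\frac12Au^2+\frac14u^4$. Put $\gamma=(2q+4)/3$, $\mu=s-(q+2)/6$, $m(A)=\mu A-q/2$, and consider

$$\dot A=q(1-A)-(2s-q)W,\qquad \dot H=-\gamma H+m(A)W. \tag{2}$$

If $3s>2q+1$, then $m$ has the zero $\alpha_0=q/(2\mu)\in(0,1)$. Call $(s,q)$ *returning* if $3s>2q+1$ and some solution of (2) starts at $(\alpha,0)$ with $\alpha_0<\alpha\le1$, passes at once into $H>0$, and next meets $H=0$ at a point with $A<\alpha_0$.

Let $h(R)$ be the topological entropy of the time-one map of (1) on its global attractor. Let $\operatorname{Inv}(N,g)$ be the set of points with a full $g$-orbit in $N$, and let $\sigma:\Sigma_k\to\Sigma_k$ be the full two-sided shift on $k$ symbols.

**Theorem 1.** *Let $s,q>0$ and $P:=\{z=R-1\}$. There are positive constants $c,C,R_0$, depending only on $s,q$, with the following properties.*

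(a) *$h(R)\le C\log R$ for all $R\ge R_0$.*

(b) *Suppose that $(s,q)$ is returning, as it is whenever $s\ge30(q+1)$. For every $R\ge R_0$ there are a section $Q\subset P$ and disjoint compact sets $N_1,\dots,N_k\subset Q$, with $k\ge c\sqrt R$, such that on $N=\bigcup N_j$ the first return map $g$ to $Q$ is well defined and Lipschitz, with return time at most $C$. There is a continuous surjection $\rho:\operatorname{Inv}(N,g)\to\Sigma_k$ with*
$$\rho\circ g=\sigma\circ\rho,$$
*and every periodic sequence is the image of a periodic point of the same period. Consequently*
$$c\log R\le h(R)\le C\log R.$$

(c) *If $(s,q)$ is not returning, then $h(R)=o(\log R)$.*

The theorem concerns large $R$, so it does not recover the particular parameter value of [7]. The constant $R_0$ is not computed, and it is not decided here whether $(45,10)$ or $(10,8/3)$ is returning. Whether $h(R)/\log R$ converges in case (b) is also left open.

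Let us compare this with earlier work. Computer-assisted proofs give symbolic dynamics at the classical parameters [4, 8], the strange attractor there [16], and recently a semiconjugacy of a first return map to the two-shift at $(10,18,8/3)$ [9]. These are results at or near single parameter values. Shooting arguments based on counting oscillations are due to Hastings and Troy [6] and Chen [1], and Chen's proofs are analytic. The upper bounds obtained from Lyapunov functions, such as the bound by the unstable eigenvalue of the origin in [14], have order $\sqrt R$.

Up to a change of variables, (2) is the averaged system studied by Sparrow [15], who also described orbits that linger near the $z$-axis. Fowler and McGuinness [3] formally derived return maps with many cusps. The picture behind (b) comes from these two works.

The proof has five components:

1. an averaging principle which leads from (1) to (2);
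2. an analysis of the excursions of (2) into $H>0$;
3. an estimate of how often a solution comes very close to the $z$-axis;
4. the construction of a horseshoe by counting zeros of $x$;
5. a subdivision of analytic curves, which bounds the entropy from above.

The idea is as follows. A solution that leaves the $z$-axis oscillates about $\sqrt R$ times before it comes back, and the number of oscillations depends on the height at which it left. Wherever this number changes, there are solutions that follow the axis for a long time and can leave it again at any height in a prescribed interval. Each such change supplies a symbol. Conversely, a solution approaches the axis very closely only a bounded number of times per unit time. Between these approaches the derivative of the flow is bounded by a power of $R$.

## 1. The averaged equations

Put $\varepsilon=(s(R-1))^{-1/2}$, $\ell=\log(1/\varepsilon)$, $a=s+1$, $b=2s-q$, and
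$$u=\varepsilon x/\sqrt2,\qquad v=\varepsilon\dot u,\qquad A=1+u^2-z/(R-1).$$
Then $P=\{u^2=A\}$, and (1) becomes

$$\varepsilon\dot u=v,\qquad \varepsilon\dot v=Au-u^3-\varepsilon av,\qquad \dot A=q(1-A)-bu^2. \tag{3}$$

Its flow is denoted by $\varphi_t$. Throughout, $\varepsilon$ is small, $c,C$ are positive constants depending only on $s,q$, and $\asymp$ means equality up to such constants.

We have
$$\tfrac d{dt}\big(y^2+(z-R)^2\big)\le-\min(2,q)\big(y^2+(z-R)^2\big)+qR^2,\qquad \dot A=2s(1-A)-\frac{bz}{R-1}.$$
Hence the attractor, and the forward orbit of any bounded set of points $(u,v,A)$, are bounded uniformly in $\varepsilon$. All real solutions of (3) considered below lie in one fixed bounded set.

The function $H=\frac12v^2-\frac12Au^2+\frac14u^4$ satisfies

$$\dot H=-av^2-\tfrac12u^2\dot A. \tag{4}$$

If $b<0$, then $H-q(1-A)^2/(4b)$ has derivative $-av^2+\dot A^2/(2b)$. If $b=0$, then $A=1$ and $\dot H=-av^2$ on the attractor. In both cases invariant measures are carried by equilibria, so $h=0$, and the pair is not returning. Assume from now on that $b>0$. Then $e^{qt}(1-A)$ is nondecreasing, and $A\le1$ on the attractor.

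Put $k_1=a-\gamma/2$, $k_2=k_1(a-\gamma)/2$, and $E=H+k_1\varepsilon uv+k_2\varepsilon^2u^2$. Quartic functions of this kind are known from the integrable cases of (1); see [5]. From (4) and $\frac d{dt}(\varepsilon uv)=v^2+Au^2-u^4-\varepsilon auv$ one obtains

$$\tfrac d{dt}(e^{\gamma t}E)=e^{\gamma t}m_\varepsilon(A)\,u^2,\qquad m_\varepsilon=m+\gamma k_2\varepsilon^2. \tag{5}$$

Note that $m(1)=a-\gamma=(3s-2q-1)/3$. If this number vanishes, then $m_\varepsilon(A)=-q(1-A)/2$.

The *frozen system* is $u'=v$, $v'=Au-u^3$, $A'=0$. Every invariant probability measure on one of its levels $(A,H)$ gives $u^2$ the mean $W(A,H)$. By weak compactness $W$ is continuous, and it vanishes exactly when $H=0$. The separatrices correspond to
$$S:=\{H=0,\ A\ge0\}.$$
Solutions of (2) through points of $S$ need not be unique.

**Lemma 2.** *Every sequence of solutions of (3) on $[0,T]$ with $\varepsilon\to0$ has a subsequence along which $(A,H)$ converges uniformly to a solution of (2), and $u^2$ converges weakly to $W(A,H)$.*

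*Proof.* The functions $A,H$ are uniformly Lipschitz. Pass to a subsequence along which they converge, as do the measures $dt\otimes\delta_{(u,v,A)(t)}$. For smooth $\Psi(t,u,v,A)$ we have $\int\varepsilon\frac d{dt}\Psi\,dt\to0$. So almost every conditional measure of the limit is invariant under the frozen system. It is carried by the level $(A(t),H(t))$, and hence $u^2\to W$ weakly. Now pass to the limit in (5) and in the last equation of (3). ∎

## 2. Returning pairs

In this section $3s>2q+1$, unless stated otherwise. Put $B=\sqrt{A^2+4H}$, so that $B^2=(u^2-A)^2+2v^2$. For $H>0$ the frozen solution is $\sqrt{A+B}\,\operatorname{cn}(\sqrt B\,t)$, with squared modulus $(A+B)/(2B)$. In terms of complete elliptic integrals, $W$ and the frequency $\nu$ of the zeros of $u$ are
$$W=A-B+2B\,\mathbf E/\mathbf K,\qquad \nu=\sqrt B/(2\mathbf K).$$
The function $\nu$ is continuous on $H\ge0$ and vanishes exactly on $S$. The standard expansions of $\mathbf K,\mathbf E$ give

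$$W\log(1/H)\to4A,\qquad \nu\to0,\qquad H\,\partial_HW/W\to0\qquad(H\to0). \tag{6}$$

The first two limits are uniform for complex $A$ near a positive number and $|\arg H|<1$. The third follows from the first by Cauchy's estimate.

Write $A=B\cos\psi$ and $2\sqrt H=B\sin\psi$, with $0<\psi<\pi$. The substitution $u=\sqrt{A+B}\sin\phi$ shows that $W$ is the mean of $(A+B)\sin^2\phi$ with weight $(B-A+(A+B)\sin^2\phi)^{-1/2}$. This weight decreases with $\sin^2\phi$ and lies between $(2B)^{-1/2}$ and $(B-A)^{-1/2}$. Therefore

$$\frac HB\le\sqrt H\cos\frac\psi2\le W\le\frac{A+B}2,\qquad W\le\min\Big(\frac H{|A|},\sqrt H\Big)\ \text{ if }A\le0. \tag{7}$$

The frozen mean of $v^2$ is $\langle v^2\rangle=(4H+AW)/3$. Thus (2) gives $B\dot B=-qB^2+2(q-1)\langle v^2\rangle-q(W-A)$. Since $2\langle v^2\rangle\le B^2$ and $|W-A|\le B$,

$$-\max(1,q)B-q\le\dot B\le q-\min(1,q)B. \tag{8}$$

**Lemma 3.** (i) *For $\alpha>\alpha_0$ exactly one solution $\Gamma_\alpha$ of (2) starts at $(\alpha,0)$ and passes at once into $H>0$. It is considered only up to its next zero of $H$, at a time $t(\alpha)\le\infty$.*

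(ii) *A solution can reach $H=0$ from $H>0$ only where $0<A\le\alpha_0$.*

(iii) *The set $\mathcal R$ of those $\alpha>\alpha_0$ for which $\Gamma_\alpha$ returns to $H=0$ with $A<\alpha_0$ is open. On $\mathcal R$ the functions $t(\alpha)$ and $\Theta(\alpha):=\int_{\Gamma_\alpha}\nu\,dt$ are analytic, and $\Theta$ is not constant on any interval.*

*Proof.* Near $(\alpha,0)$, where $\alpha>0$ and $\alpha\ne\alpha_0$, take $H>0$ as the independent variable. By (6), the derivatives of $A$, $t$ and $\int\nu\,dt$ with respect to $H$ are holomorphic in $A$ and are $O(\log(1/H))$. This bound is integrable. Picard iteration gives a unique solution issuing from $H=0$, analytic in $\alpha$, and the map from $\alpha$ to the value of $A$ at a small level of $H$ is a local diffeomorphism. Applied at both ends of $\Gamma_\alpha$, this proves (i) and the openness and analyticity in (iii).

For (ii), note that $e^{\gamma t}H$ is nondecreasing where $A>\alpha_0$, and that $\dot H=O(H)$ where $A<0$. Suppose that $(0,0)$ is reached at time $t_1$. Then $A\sim-q(t_1-t)$. The two upper bounds for $A\le0$ in (7) give $-\dot H/H\le1/(t_1-t)$ and $H=O((t_1-t)^2)$ near $t_1$. These are incompatible.

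It remains to show that $\Theta$ is unbounded on each component of $\mathcal R$. Let $\alpha_1$ lie in the component, and let $\alpha^*$ be its upper end. If $\alpha^*=\infty$, put $A=\alpha\tilde A$ and $H=\alpha^2\tilde H$. The local construction above is then uniform as $\alpha\to\infty$, while $\nu$ is multiplied by $\sqrt\alpha$. Thus $\Theta(\alpha)\ge c\sqrt\alpha$.

Let $\alpha^*<\infty$. The solution $\Gamma_{\alpha^*}$ lies outside the Jordan curve formed by $\Gamma_{\alpha_1}$ and a segment of $H=0$. By (ii), it could therefore return only at $A<\alpha_0$. Since $\alpha^*\notin\mathcal R$, it never returns. It is bounded by (8). If $\int\nu\,dt$ were finite along it, then $\nu\to0$ by uniform continuity. Hence $H\to0$ and $A\to1$, and (6) would give $\dot H>0$ eventually, which is absurd. By continuous dependence, $\Theta(\alpha)\to\infty$ as $\alpha\uparrow\alpha^*$. ∎

**Lemma 4.** *Let $(s,q)$ be any pair with $b>0$ that is not returning. For a solution of (2) with $A\le1$, the times at which it lies on $S$ form at most two intervals.*

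*Proof.* If $3s\le2q+1$, then $m\le0$ on $[0,1]$. After the solution has met $S$, we have $A\ge0$ and $e^{\gamma t}H$ is nonincreasing. So there is at most one interval.

Let $3s>2q+1$. We claim that a solution $\Gamma$ which leaves $(\alpha,0)$ into $H>0$, with $\alpha_0\le\alpha<1$, never returns. Near $(\alpha_0,0)$ the function $Y=\sqrt H$ satisfies
$$\frac{dY}{dA}=\frac{m(A)W/Y-\gamma Y}{2G},\qquad G=q(1-A)-bW>0.$$
By (6), $W/(YG)$ decreases in $Y$, and $Y/G$ is Lipschitz in $Y$. Gronwall's inequality therefore controls the difference of two positive solutions as $A$ moves away from $\alpha_0$ on either side. It follows that at most one solution arrives at $(\alpha_0,0)$ from $H>0$. It also follows that $\Gamma_{\alpha'}\to\Gamma$ as $\alpha'\downarrow\alpha$, even when $\alpha=\alpha_0$.

Suppose that $\Gamma$ returns. Its last part is a graph over the $A$-axis, traversed to the right. For $\alpha'$ slightly larger than $\alpha$, the solution $\Gamma_{\alpha'}$ follows $\Gamma$ outside the Jordan curve that $\Gamma$ determines. So it passes below this graph and reaches $H=0$. It cannot do so at $\alpha_0$, by the uniqueness just proved. Hence the pair is returning, and this contradiction proves the claim.

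An excursion into $H<0$ begins where $A<\alpha_0$ and ends where $A\ge\alpha_0$. An excursion into $H>0$ begins where $A\ge\alpha_0$. By the claim, it can end only if it begins at $A=1$, and then it ends at $\alpha_0$. After a completed excursion of either kind, the solution is on $S$ with $\alpha_0\le A<1$. It can then leave $S$ only into $H>0$, and it does not come back. ∎

**Proposition 5.** *If $s\ge30(q+1)$, then $(s,q)$ is returning.*

*Proof.* We follow $\Gamma_1$. From (2),
$$\dot\psi=\frac W{\sqrt H}\Big(\mu\cos^2\psi+\frac b2\sin^2\psi-\frac{q\cos\psi}{2B}\Big)-\sin\frac\psi2\cos\frac\psi2\Big(\frac{2q}B+(\gamma-2q)\cos\psi\Big).$$
Here $\min(\mu,b/2)\ge s-(q+1)/2$, $|\gamma-2q|\le\frac43(q+1)$, and $\frac12\cos\psi+2\sin\frac\psi2\le\frac32$. By (7),
$$\dot\psi\ge\Lambda\cos(\psi/2)\quad\text{whenever}\quad\Lambda:=s-2(q+1)-3q/(2B)\ge0.$$

For $t\le5/s$, (8) gives $2/3\le B\le7/6$, so $\Lambda\ge103s/120$. Since $\frac d{dt}\operatorname{artanh}\sin(\psi/2)\ge\Lambda/2$, at $t=5/s$ we have $\cos(\psi/2)\le\operatorname{sech}2.14<1/4.3$. At that time
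$$\cos\psi\le-0.89,\qquad A\le-0.59,\qquad \sqrt H\le0.28.$$

As $e^{qt}(1-A)$ is nondecreasing, $A\le-0.06$ for a further time $0.4/q$. During this time $\Lambda>0$, so $\cos\psi\le-0.89$, and (7) gives $\dot H\le\mu AH/B\le-0.89\mu H$. At its end,
$$\sqrt H\le0.28\,e^{-0.178\mu/q}<q/(23\mu),$$
because $\mu/q\ge29.8$.

This bound persists while $A\le\alpha_0$. For $A\le0$ it gives $\dot A\ge q-b\sqrt H>q/2$. So $A$ reaches $0$ and stays positive. Measure time from that moment. Then $A\le qt$ and $W\ge\sqrt{H/2}$, so
$$\tfrac d{dt}\sqrt H\le-(q/2-\mu qt)/(2\sqrt2)\qquad\text{for }t\le1/(2\mu).$$
The right side has integral $-q/(16\sqrt2\,\mu)$, and $16\sqrt2<23$. Hence $H$ vanishes at some $t<1/(2\mu)$, where $A<\alpha_0$. ∎

## 3. Passages near the $z$-axis

The estimates of this section are related to those used for separatrix crossing in [10]. They must also cover $A$ near $0$ and near the zero of $m$.

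Put $\lambda=(A^2+|H|)^{1/4}$ and $A_*=(\varepsilon\ell)^{2/3}$. For $A\ge A_*$ let
$$U=\frac u{\sqrt A},\quad V=\frac vA,\quad r^2=U^2+V^2,\quad K=\frac H{A^2},\quad \omega=\frac\varepsilon{A^{3/2}}\le\frac1\ell,\quad d\tau=\frac{\sqrt A}\varepsilon\,dt.$$
With $\dot A=q(1-A)-bAU^2$, system (3) becomes

$$U_\tau=V-\tfrac12\omega\dot AU,\qquad V_\tau=U-U^3-\omega(aA+\dot A)V,\qquad(\log A)_\tau=\omega\dot A. \tag{9}$$

Also $K=\frac12(V^2-U^2)+\frac14U^4$ and

$$K_\tau=-\omega\big(aAV^2+\dot A(\tfrac12U^2+2K)\big). \tag{10}$$

Define the tubes $\mathcal T_j:=\{A>jA_*,\ r<\varepsilon^j\}$.

Fix $\eta>0$ so small that $q/2\le\dot A\le2q$ and $m\le-q/4$ when $\lambda^2\le4\eta$. If $m$ has a zero other than $1$, require also that its distance from $1$ be at least $4\eta$. Next fix a small $r_0$, and then a much smaller $\kappa$. A *zone interval* is a time interval of length at most $1$ on which $A\ge A_*$, $|K|\le2\kappa$, and $A$ varies by at most $\eta$.

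A zone interval consists alternately of *passages*, on which $r\le r_0$, and *loops*, on which $r\ge r_0$. Only the first and the last can be incomplete. A complete loop follows a homoclinic orbit of $U_{\tau\tau}=U-U^3$. Its $\tau$-length and its integral $\int U^2d\tau$ are $\asymp1$, with constants independent of $\kappa$.

In a passage, (9) gives
$$(r^2)_\tau=4UV+O((\omega+r^2)r^2),\qquad r^2\le(r^2)_{\tau\tau}\le9r^2.$$
Let $r$ take its minimum $d$ in a complete passage at $\tau=0$. Then $d^2\cosh\tau\le r^2\le d^2\cosh3\tau$. At the minimum, $UV/r^2$ is small. Since $E/A^2=K+O(\omega r^2)$, we obtain

$$|E|/A^2\asymp|K|\asymp d^2\ \text{ at the minimum},\qquad\int r^2d\tau\le C,\qquad\int r^{-2}d\tau\le Cd^{-2}. \tag{11}$$

Each half of a complete passage has $\tau$-length at least $c\log(1/\kappa)$. Any passage on which $r\ge d$ has $\tau$-length at most $C\log(1/d)$.

Number the complete passages of a zone interval $1,\dots,\bar n$, and measure time from the start of the interval. Let $t_n$ be the time of the $n$th minimum. Let $d_n,A_n,\omega_n,E_n$ be the values of $r,A,\omega,e^{\gamma t}E$ at $t_n$.

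**Lemma 6.** *We have $\bar n\le C/\varepsilon$. There is a set $F$ of at most $C$ integers, containing $0$ and $\bar n+1$, such that $|E_n|$ is monotone on each run of indices outside $F$, and*
$$d_n\ge c\,\omega_n\operatorname{dist}(n,F).$$
*If $|1-A|\le\eta/2$ throughout, the interval may have any fixed length $T$. The bound on the size of $F$ is then independent of $T$, although the other constants are not.*

*Proof.* Each loop takes time at least $c\varepsilon$, which bounds $\bar n$. From $t_n$ on we have $A\ge c(\varepsilon n)^{2/3}$. This is clear if $A\ge\eta$ throughout, and otherwise it follows from $(A^{3/2})_\tau\ge c\varepsilon$. Hence
$$\int_{t_n}^{t_{n+1}}u^2dt\ge c\varepsilon(\varepsilon n)^{1/3}.$$
By (11), the desired inequality amounts to $A_n|E_n|\ge c\varepsilon^2\operatorname{dist}(n,F)^2$.

Suppose first that $|m(A)|\ge c$ throughout. By (5), $E_n$ is monotone, with steps at least $c\varepsilon(\varepsilon n)^{1/3}$. If $n_1$ minimizes $|E_n|$, then
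$$|E_n|\ge\tfrac12|E_n-E_{n_1}|\ge c\varepsilon(\varepsilon n)^{1/3}|n-n_1|.$$
Thus $A_n|E_n|\ge c\varepsilon^2n|n-n_1|$, and $F=\{0,n_1,\bar n+1\}$ will do.

Otherwise $A$ stays within $2\eta$ of a positive zero of $m$, and $A\asymp1$. If this zero is not $1$, then $\dot A$ has one sign in all passages, and $|\dot A|\ge q\eta$ there. A half passage moves $A$ by at least $c\varepsilon\log(1/\kappa)$, and a loop moves it by at most $C\varepsilon$. So $A_n$ is monotone with steps at least $\varepsilon$, and $A$ lies between $A_n$ and $A_{n+1}$ on $[t_n,t_{n+1}]$. If the zero is $1$, then $e^{qt}m_\varepsilon(A)=-\frac q2e^{qt}(1-A)$ is monotone and changes by at least $c\varepsilon$ in each loop.

In both cases there is an index $n_0$ such that, for $|n-n_0|\ge2$, we have $|m_\varepsilon|\ge c\varepsilon|n-n_0|$ on $[t_n,t_{n+1}]$. The sign of $m_\varepsilon$ depends only on that of $n-n_0$. On each side of $n_0$, therefore, $E_n$ is monotone with steps at least $c\varepsilon^2|n-n_0|$. If $n_1$ minimizes $|E_n|$ on that side, then $|E_n|\ge c\varepsilon^2|n-n_1|^2$ there. Let $F$ consist of these two minimizers, the integers within $2$ of $n_0$, and $0,\bar n+1$.

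For the last assertion the same proof applies, since the length of the interval affects only the constants in the inequalities. ∎

**Lemma 7.** *Suppose that solutions with $\varepsilon\to0$ converge, as in Lemma 2, to a solution with $H\equiv0$ and $A>0$ on a nondegenerate interval $I$. Then for small $\varepsilon$ they meet $\mathcal T_9$ during $I$.*

*Proof.* Shrink $I$ to a zone interval with $A$ bounded away from $0$. Since $\int_Iu^2dt\to0$, we have $\varepsilon\bar n\to0$. If $\mathcal T_9$ were avoided, we could add the lengths of the passages and loops and use Lemma 6 to obtain
$$|I|=O\Big(\varepsilon\ell+\varepsilon\sum_{j\le\bar n}\log\frac1{\varepsilon j}\Big)\to0.\qquad∎$$

## 4. The horseshoe

The following result of Papini and Zanolin [12] is used, in the form for $k$ symbols given in [13].

**Theorem 8.** *Let $Q$ be a topological rectangle with two chosen opposite sides. Let $N_1,\dots,N_k\subset Q$ be disjoint compact sets with union $N$, and let $g:N\to Q$ be continuous and injective. Suppose that every path joining the chosen sides has, for each $j$, a subpath in $N_j$ whose image joins them. Then the itinerary map $\operatorname{Inv}(N,g)\to\Sigma_k$ is a continuous surjection, and every periodic sequence is the itinerary of a periodic point of the same period.*

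*Proof of Theorem 1(b).* By Lemma 3 there is $\alpha_1\in\mathcal R$ with $\alpha_1<1$. Let $\Gamma_{\alpha_1}$ return at time $t_1$ at the point $(A^\sharp,0)$. Choose a small $\delta>0$ and put $T_1=t_1+2\delta$. Then choose $\alpha_-<\alpha_+<1$ near $\alpha_1$ such that
$$\Theta(\alpha_-)\ne\Theta(\alpha_+),\qquad|t(\alpha)-t_1|<\delta\ \text{ on }[\alpha_-,\alpha_+].$$
These choices can be made so that, for $|t-t_1|\le2\delta$, every continuation of these $\Gamma_\alpha$ stays in a small neighborhood of $(A^\sharp,0)$ in which $m<0$ and $|K|<\kappa$.

*The block.* Put $X^\pm=V\pm U$ and
$$\mathcal B=\{|X^\pm|\le\varepsilon,\ A^\sharp/2\le A\le\alpha_+\},\qquad Q_0=\mathcal B\cap\{X^+=\varepsilon,\ A\ge\alpha_-\}.$$
The chosen sides of $Q_0$ are $A=\alpha_\pm$. By (9), $X^\pm_\tau=\pm X^\pm+O((\omega+r^2)r)$. So the flow enters $\mathcal B$ transversally through $|X^-|=\varepsilon$ and $A=A^\sharp/2$. It leaves transversally through $|X^+|=\varepsilon$ and $A=\alpha_+$. The exit point depends continuously on the initial point, and the exit time is bounded because $\dot A\ge c$.

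Within a passage the cone $UV\ge0$ is strictly forward invariant, and $|X^+|$ increases in it. Hence $u$ has at most one zero in a passage, and a solution which leaves $\mathcal B$ through $|X^+|=\varepsilon$ does not reenter it in the same passage.

*The excursion.* A solution starting at $p\in Q_0$, with $A=\alpha$, has $E=O(\varepsilon^2)$ and completes a loop in time $O(\varepsilon\ell)$. By (5), $E\ge c\varepsilon$ from then until some fixed positive time. By Lemma 7, no limit of such solutions remains on $S$ initially. Lemmas 2 and 3 now show that the solution follows $\Gamma_\alpha$ up to time $t(\alpha)$, uniformly in $p$. In particular it does not meet $\mathcal B$ during $(0,t_1-2\delta]$.

Let $n(p)$ be the number of zeros of $u$ in $(0,T_1]$; they are all simple. Where $H$ is positive and bounded away from $0$, their spacing is $(1+o(1))\varepsilon/\nu$. There are none where $H<0$. Where $H\ge0$ is small and $A\asymp1$, distinct zeros lie in distinct passages, whose $\tau$-lengths tend to infinity as $H\to0$. Therefore

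$$\varepsilon n(p)-\Theta(\alpha)\to0\quad\text{uniformly on }Q_0. \tag{12}$$

*The arrival.* Suppose that $u(T_1)=0$ or $\varphi_{T_1}(p)\in\mathcal B$. Then $E(T_1)\ge-C\varepsilon^2$. Since $e^{\gamma t}E$ decreases on $[t_1-2\delta,T_1]$, every limit of such solutions has $H\equiv0$ on $[t_1+\delta,T_1]$. By Lemma 7, for small $\varepsilon$ the solution meets $\mathcal T_9$ during $[t_1+\delta,t_1+\frac32\delta]$. There $E=O(\varepsilon^{18})$.

If $u(T_1)=0$, it follows that $v(T_1)^2=2E(T_1)=O(\varepsilon^{18})$, so $\varphi_{T_1}(p)\in\operatorname{int}\mathcal B$. In either case no loop intervenes before $T_1$, since a loop would make $E(T_1)\le-c\varepsilon$. So the solution is in $\mathcal B$ from its meeting with $\mathcal T_9$ until $T_1$. It entered $\mathcal B$ at a point with $|X^+|<|X^-|=\varepsilon$, where $u\ne0$.

On the compact set $\{p:\varphi_{T_1}(p)\in\mathcal B\}$, let $j(p)$ be the number of positive zeros of $u$ before this entry. Then $j$ is locally constant, and $n(p)\in\{j(p),j(p)+1\}$. Let $N_j^0$ consist of those $p$ in this set for which $j(p)=j$ and the solution then leaves $\mathcal B$ through $Q_0$. These sets are compact and disjoint. On them the exit point is the first return to $Q_0$, and the return time is bounded.

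*The stretching.* Let $p(w)$, $0\le w\le1$, join the chosen sides of $Q_0$. Let $O$ be the set of $w$ with $\varphi_{T_1}(p(w))\in\operatorname{int}\mathcal B$. The function $n(p(w))$ is locally constant off the compact set $\{u(T_1)=0\}$, which is covered by finitely many components of $O$. Across each of these components it changes by at most one.

By (12) there is thus a range of at least $c/\varepsilon$ integers $j$, independent of the path, with the following property. Some component $(w_1,w_2)$ of $O$ has $n=j$ at one end and $n=j+1$ at the other. On $[w_1,w_2]$ we have $j(p)=j$. At both ends $|X^+(T_1)|=\varepsilon>|X^-(T_1)|$, so $X^+(T_1)$ has the sign $(-1)^n$ of $u(T_1)$.

The exit points for $w\in[w_1,w_2]$ therefore form a path from the face $X^+=\varepsilon$ to the face $X^+=-\varepsilon$, with $A<\alpha_0$ at its ends. Within the exit set these faces are joined only through $A=\alpha_+$. Hence a subpath crosses $Q_0$ from $A=\alpha_-$ to $A=\alpha_+$. Theorem 8 now applies, with $k\ge c/\varepsilon$.

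Finally, solutions starting in $Q_0$ cross $U=1$, which lies in $P$, transversally in their first loop. Let $Q$ and $N_j$ be the images of $Q_0$ and $N_j^0$ at the first such crossing. The two return maps are conjugate, and they are Lipschitz by transversality. Since the return time is bounded, Abramov's formula gives $h\ge c\log k$. The upper bound in (b) is part (a), proved next. ∎

## 5. The upper bounds

A *visit* is a maximal time interval on which $|u|<\varepsilon^5$ and during which the solution meets $\mathcal T_7$. Since $r^2$ is convex in a passage, all points of $\mathcal T_7$ in one passage belong to the same visit.

**Lemma 9.** *On a time interval of length at most $1$, a solution makes at most $C$ visits. If it avoids $\mathcal T_9$, the derivative of the flow along it has norm at most $\varepsilon^{-C}$. If $(A,H)$ stays at distance at least $\delta$ from $S$ for a time at most $T$, the derivative has norm at most $C(\delta,T)/\varepsilon$.*

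*Proof.* Call an interval *regular* if throughout it $\lambda^2\ge A_*$, and at each time either $A\le0$ or $|H|\ge\kappa A^2$. Call it *central* if $|A|\le A_*$ and $|H|\le A_*^2$ throughout. We first divide the given interval into at most $C$ regular, central and zone intervals.

Cut it into boundedly many pieces on which $A$ and $H$ vary very little. A piece which meets $\lambda^2\ge2\eta$ is regular or is a zone interval. On any other piece, $\dot A\ge q/2$ and $H$ is nonincreasing by (4). Its part with $A\le-A_*$ is regular. Its part with $|A|\le A_*$ is first regular and then central.

Its part with $A\ge A_*$ is regular while $K\ge\kappa$, is then a zone interval until $K=-2\kappa$, and is regular afterwards. Indeed, $K$ cannot rise from $-2\kappa$ to $-\kappa$. In that band a passage has $\tau$-length $O(\log(1/\kappa))$. By (10), $K$ varies by $o(1)$ during one passage and loop, and its net change is negative because $\kappa\log(1/\kappa)$ is small.

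This description also gives $\int\lambda^{-2}dt\le C\ell$ on regular and zone intervals. The tube $\mathcal T_7$ is met only in zone intervals. By Lemma 6 it is met only in passages which are incomplete or have index in $F$. This bounds the number of visits. The derivative can be estimated on each piece separately.

*Central intervals.* The frozen system is invariant under the scaling that gives $u,v,A$ and time the weights $1,2,2,-1$. At scale $\sqrt{A_*}$, with time $\sqrt{A_*}\,t/\varepsilon$, the vector field (3) has bounded derivative. The interval has length $O(A_*^{3/2}/\varepsilon)=O(\ell)$. Gronwall's inequality gives the bound.

*Regular intervals.* The frozen period $\Pi(u,v,A)$ is smooth off $S$, including at the centers. Indeed, it equals $4\mathbf K/\sqrt B$ for $H\ge0$. For $H<0$ it equals $\int_0^{2\pi}(2A+2B\cos\phi)^{-1/2}d\phi$, which is even in $B$.

Let $\Phi(p)=\varphi_{\varepsilon\Pi(p)}(p)$. At scale $\lambda(p)$, system (3) is an $O(\varepsilon/\lambda^3)$ perturbation of the frozen system, and $p$ lies in a compact set on which $\Pi$ is smooth. So $\Phi$ is $O(\varepsilon/\lambda^3)$-close to the identity in $C^1$ at that scale, and the scale changes by a factor $1+O(\varepsilon/\lambda^3)$. One step takes time $\asymp\varepsilon/\lambda$. In the scaled norms, therefore,
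$$\|D\Phi^n\|\le\exp\Big(C\int\lambda^{-2}dt\Big)\le\varepsilon^{-C}.$$
The derivative of the flow differs from $D\Phi^n$ by the vector field times the differential of $\varepsilon\sum_{j<n}\Pi\circ\Phi^j$. Here $n\le C/\varepsilon$, and a final incomplete step contributes a bounded factor in the scaled norms. This gives the bound. At distance $\delta$ from $S$, the same argument gives $\|D\Phi^n\|\le C(\delta,T)$ and proves the last assertion of the lemma.

*Zone intervals.* Work in the variables $(U,V,\log A)$ and the time $\tau$, in which the vector field $\mathbf f$ of (9) has bounded derivative. The part with $A\le9A_*$ has $\tau$-length $O(\ell)$. On the rest $r\ge\varepsilon^9$, so every passage has $\tau$-length $O(\ell)$, and $\omega$ changes in it by a bounded factor. Gronwall's inequality handles any bounded number of these pieces. It remains to treat a run of passages with indices outside $F$, together with their loops.

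Write a solution of the variational equation as $(\xi,\beta)+\theta\mathbf f$, where $\xi\in\mathbf R^2$ is orthogonal to $f_0=(V,U-U^3)$. Then
$$(\xi,\beta)_\tau=D\mathbf f\,(\xi,\beta)-\theta_\tau\mathbf f.$$
Put $X=dK(\xi)$. Since $|f_0|=|\nabla K|\asymp r$, we have $|X|\asymp r|\xi|$. Differentiating $\xi\cdot f_0=0$ gives
$$|\theta_\tau|\le C(|X|/r^2+\omega|\beta|).$$
Also $X_\tau=d(K_\tau)(\xi,\beta)-\theta_\tau K_\tau$. Thus (9) and (10) give
$$|X_\tau|\le C\omega(|X|+r^2|\beta|),\qquad|\beta_\tau|\le C\omega(|\beta|+|X|/r^2).$$

On the $n$th passage and the following loop, use the norm $|\beta|+|X|/w_n$, where $w_n=|E_n|^{1/2}/A_n\asymp d_n$. By (11) and Lemma 6, its logarithm grows by at most
$$C\omega_n\int\Big(1+\frac{r^2}{w_n}+\frac{w_n}{r^2}\Big)d\tau\le\frac{C\omega_n}{d_n}\le\frac C{\operatorname{dist}(n,F)}.$$
These numbers have sum $O(\ell)$. The changes of norm contribute $\sum|\log(w_{n+1}/w_n)|$. This is also $O(\ell)$, since $\log|E_n|$ is monotone with range $O(\ell)$ and $\int|\dot A|/A\,dt\le C\ell$.

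Hence $\xi$ and $\beta$, and then $\theta$ by integration, grow by at most a factor $\varepsilon^{-C}$. Returning to the variables $(u,v,A)$ and to $t=\varepsilon\int A^{-1/2}d\tau$ costs another power of $1/\varepsilon$. ∎

Inside the tubes the derivative can be exponentially large. It is dealt with by subdividing curves, in the manner of Yomdin [17]. A *chart* is a holomorphic map $\zeta:\{|w|<2\}\to\mathbf C^3$ which is real on the real axis and whose image has diameter at most $1$. Its *real points* are $\zeta([-1,1])$. They form a curve of bounded length, by Cauchy's estimate. To *restrict* $\zeta$ to an interval $I\subset[-1,1]$ is to compose it with an affine map of $[-1,1]$ onto $I$.

**Lemma 10.** *Fix $T\ge1$, let $\varepsilon$ be small depending on $T$, and let $T'\le T$. Let the image of a chart lie within $\varepsilon^6$ of $(0,0,\alpha)$, where $0\le\alpha\le C$. Then $[-1,1]$ splits into at most $\varepsilon^{-4}$ intervals $I$, with times $t_I\le T'$, such that $\varphi_{t_I}$ maps the restriction to $I$ to a chart. Either $t_I=T'$, or $|u|\ge\varepsilon^5$ at all real points of the new chart.*

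*Proof.* In this proof $\tau=t/\varepsilon$ and $L=T/\varepsilon$. Put $\bar A=1-(1-\alpha)e^{-\varepsilon q\tau}\ge0$. Solving the equation for $A$ turns (3) into
$$u''+\varepsilon au'-\bar Au=\mathcal N(u):=u\Big[(A(0)-\alpha)e^{-\varepsilon q\tau}-u^2-\varepsilon b\int_0^\tau e^{-\varepsilon q(\tau-\tau')}u^2d\tau'\Big].$$
For complex $|u|\le\varepsilon^3$, the operator $\mathcal N$ has Lipschitz constant $C\varepsilon^6$ in the supremum norm of every interval $[0,\tau]$.

By the maximum principle, with barrier $(L^2-\tau^2)/2$, the Dirichlet inverse of the left side on $[0,L]$ has norm at most $L^2/2$. The contraction principle gives a solution $u_*$ with $u_*(0)=u(0)$, $u_*(L)=0$ and $|u_*|\le2\varepsilon^6$. It depends holomorphically on $w$. So $D(w):=v(0)-u_*'(0)$ is holomorphic, and $|D|\le1$.

Let $\chi$ solve the homogeneous equation with $\chi(0)=0$ and $\chi'(0)=1$. It is increasing, and $\chi(L)\le e^{CL}$. By reduction of order, the kernel in the variation of constants formula lies between $0$ and $L\chi(\tau)/\chi(\tau')$. Hence $\Delta=u-u_*$ satisfies
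$$|\Delta-D\chi|(\tau)\le CL^2\varepsilon^6\chi(\tau)\sup_{(0,\tau]}|\Delta/\chi|$$
as long as $|u|\le\varepsilon^3$. By continuation,

$$|\Delta-D\chi|\le\tfrac12|D|\chi\qquad\text{as long as }|D|\chi\le2\varepsilon^4. \tag{13}$$

Put $\delta=\varepsilon^4/\chi(L)$. Approximate $D$ within $\delta/100$ on $|w|\le3/2$ by a Taylor polynomial of degree $n=O(L)$. Starting from intervals of length $1/8$, bisect each interval $I$ until $|I|\le\delta^2$ or its midpoint $w_I$ is at distance at least $20n|I|$ from all roots. If the polynomial is zero, no bisection is needed. There are $O(L)$ generations, with $O(n^2)$ bisections in each. This gives at most $\varepsilon^{-4}$ intervals.

On the disc $|w-w_I|<|I|$, the polynomial either is $O(n\delta^2)$ or differs from its value at $w_I$ by at most a tenth of that value. So on this disc either $|D|\le\delta$ or $|D-D(w_I)|\le|D(w_I)|/2$. In the first case take $t_I=T'$. In the second, stop when $|D(w_I)|\chi=\varepsilon^4$, or at $T'$ if this is earlier.

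By (13), the complex solutions stay close to $(0,0,\bar A)$ up to $t_I$, so the image is a chart. If $t_I<T'$, then $|u|\ge\varepsilon^4/4-2\varepsilon^6\ge\varepsilon^5$ at that time. ∎

Let $\mathcal U$ be a forward invariant open neighborhood of the attractor, lying within distance $\varepsilon$ of it.

**Proposition 11.** *Fix $J,T\ge1$. Suppose that for small $\varepsilon$ every solution in $\mathcal U$ makes at most $J$ visits during $[0,T]$. Suppose also that the derivative of the flow has norm at most $M=\varepsilon^{-J}$ over each subinterval on which the solution avoids $\mathcal T_9$. Then $h\le C_J\ell/T$ for small $\varepsilon$, where $C_J$ does not depend on $T$.*

*Proof.* Take a chart with real points in $\mathcal U$. We transport it to time $T$ in steps, each piece keeping its own clock. A step begins with a subdivision into $CM^2\varepsilon^{-20}$ charts of diameter at most $\varepsilon^{20}M^{-2}$.

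If the center of such a chart is not in $\mathcal T_8$, follow it until it reaches the closure of $\mathcal T_9$ or the clock reaches $T$. The second derivatives of the vector field are $O(1/\varepsilon)$. By variation of constants, all complex points stay within $2\varepsilon^{20}$ of the solution through the center. The image is a chart, and unless the clock reads $T$, its real points lie in $\mathcal T_8$.

If the center is in $\mathcal T_8$, all real points are in $\mathcal T_7$, and we apply Lemma 10. Unless the clock then reads $T$, every real point has completed a visit.

Every piece therefore reaches time $T$ in at most $2J+3$ steps. The image of the original curve consists of the real points of at most $\varepsilon^{-C_J}$ charts. By iteration, its image under $\varphi_{nT}$ has length at most $C\varepsilon^{-C_Jn}$.

The same growth rate holds for a $C^\infty$ arc in the attractor. For fixed $\varepsilon$, the $C^2$ norm of $\varphi_{nT}$ near the attractor is at most $e^{\Lambda n}$ for some $\Lambda$. Cut the arc into $O(e^{\Lambda n/j})$ equal pieces, and replace each by its Taylor polynomial of degree $j$. For large $n$ these are charts with real points in $\mathcal U$. The $C^1$ errors are $O(e^{-\Lambda n})$, so the length of each image changes by $O(1)$. The growth rate of length per unit time is thus at most $(C_J\ell+\Lambda/j)/T$, and $j$ is arbitrary.

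We now use Cogswell's form [2] of Newhouse's inequality [11]: for a $C^2$ diffeomorphism of a compact manifold, the entropy of an ergodic measure is at most the volume growth rate of a typical local unstable manifold. It applies to $\varphi_1$ after the vector field is modified near infinity.

An ergodic measure of positive entropy has a zero Lyapunov exponent in the flow direction, and the sum of its exponents is negative. Its unstable manifolds are therefore $C^\infty$ arcs, and they lie in the attractor. The variational principle completes the proof. ∎

*Proof of Theorem 1(a).* By Lemma 9, Proposition 11 applies with $T=1$. ∎

*Proof of Theorem 1(c).* It suffices to verify the hypotheses of Proposition 11 for every $T$, with one $J$ independent of $T$. Fix $T$. By Lemma 2 it is enough to consider a sequence of solutions in $\mathcal U$, with $\varepsilon\to0$, converging to a solution of (2) with $A\le1$.

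By Lemma 4, the limit lies on $S$ during at most two intervals. On these, $1-A$ decays like $e^{-qt}$. Hence $[0,T]$ is a union of at most $C$ closed intervals of three kinds, with $C$ independent of $T$.

Intervals of the first kind have length at most $1$, and Lemma 9 applies to them.

On intervals of the second kind the limit avoids $S$. For small $\varepsilon$ the tube $\mathcal T_7$ is not met there, and the derivative is at most $\varepsilon^{-2}$ by the last assertion of Lemma 9.

On intervals of the third kind the limit has $H=0$ and $|1-A|\le\eta/4$. For small $\varepsilon$ they contain at most $C$ visits, by the last assertion of Lemma 6. By Lemma 7, every subinterval which avoids $\mathcal T_9$ has length at most $1$, so Lemma 9 bounds the derivative over it by $\varepsilon^{-C}$.

Adding the numbers of visits and multiplying the derivative bounds gives a $J$ independent of $T$. Thus $\limsup_{R\to\infty}h/\ell\le C_J/T$ for every $T$. ∎

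## References

1. X. Chen, *Lorenz equations, Part II: "randomly" rotated homoclinic orbits and chaotic trajectories*, Discrete Contin. Dynam. Systems **2** (1996), 121–140.
2. K. Cogswell, *Entropy and volume growth*, Ergodic Theory Dynam. Systems **20** (2000), 77–84.
3. A. C. Fowler and M. J. McGuinness, *A description of the Lorenz attractor at high Prandtl number*, Phys. D **5** (1982), 149–182.
4. Z. Galias and P. Zgliczyński, *Computer assisted proof of chaos in the Lorenz equations*, Phys. D **115** (1998), 165–188.
5. H. Giacomini and S. Neukirch, *Integrals of motion and the shape of the attractor for the Lorenz model*, Phys. Lett. A **227** (1997), 309–318.
6. S. P. Hastings and W. C. Troy, *A shooting approach to chaos in the Lorenz equations*, J. Differential Equations **127** (1996), 41–53.
7. K. Mischaikow and M. Mrozek, *Chaos in the Lorenz equations: a computer-assisted proof*, Bull. Amer. Math. Soc. **32** (1995), 66–72.
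8. K. Mischaikow, M. Mrozek, and A. Szymczak, *Chaos in the Lorenz equations: a computer assisted proof. Part III*, J. Differential Equations **169** (2001), 17–56.
9. M. Mrozek, R. Srzednicki, and T. Wanner, *On detecting periodic orbits and Lorenz-like chaotic dynamics*, arXiv:2612.02185.
10. A. Neishtadt, *Averaging method for systems with separatrix crossing*, arXiv:1705.04347.
11. S. Newhouse, *Entropy and volume*, Ergodic Theory Dynam. Systems **8\*** (1988), 283–299.
12. D. Papini and F. Zanolin, *Fixed points, periodic points, and coin-tossing sequences for mappings defined on two-dimensional cells*, Fixed Point Theory Appl. (2004), 113–134.
13. A. Pascoletti, M. Pireddu, and F. Zanolin, *Multiple periodic solutions and complex dynamics for second order ODEs via linked twist maps*, Electron. J. Qual. Theory Differ. Equ., Proc. 8th Colloq. (2008), no. 14.
14. A. Yu. Pogromsky and A. S. Matveev, *Estimation of topological entropy via the direct Lyapunov method*, Nonlinearity **24** (2011), 1937–1959.
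15. C. Sparrow, *The Lorenz equations: bifurcations, chaos, and strange attractors*, Springer, 1982.
16. W. Tucker, *A rigorous ODE solver and Smale's 14th problem*, Found. Comput. Math. **2** (2002), 53–117.
17. Y. Yomdin, *Volume growth and entropy*, Israel J. Math. **57** (1987), 285–300.
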